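\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\st}{st}

\begin{document}

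\title[Dynamical convexity, flexible fillings and gradings]{Dynamical convexity, flexible fillings and gradings of symplectic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon and Oba proved that a simply-connected dynamically convex contact manifold of dimension at least five with a flexible Weinstein filling is the standard contact sphere. We give a proof that does not rely on the vanishing theorem for the symplectic homology of flexible domains, and so needs neither the Legendrian surgery formula nor Lagrangian caps. That theorem is replaced by a short comparison of two gradings on the product of the filling with an annulus.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Liouville domain} is a compact manifold $W$ with a $1$-form $\lambda$ such that $d\lambda$ is symplectic and the vector field dual to $\lambda$ points out of $W$ along the boundary. It is called a \emph{filling} of the cooriented contact manifold $(\p W,\ker\lambda|_{\p W})$. The basic example is the unit ball $B^{2n}\subset\C^n$ with $\lambda_{\st}=\frac12\sum(x_jdy_j-y_jdx_j)$, which fills the \emph{standard contact sphere} $(S^{2n-1},\xi_{\st})$.

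For $n\geq3$ the ball is a flexible Weinstein domain. Its boundary is \emph{dynamically convex}: for a suitable contact form, all closed Reeb orbits have Conley--Zehnder index at least $n+1$; see Definition \ref{def: DC}. The main theorem of Kwon--Oba says that these two features single out the sphere among simply-connected contact manifolds.

\begin{TheoremA}[{\cite[Theorem A]{KO}}]\label{thm: A}
Suppose that a simply-connected contact manifold $(\Sigma,\xi)$ of dimension $2n-1\geq5$ is dynamically convex and bounds a flexible Weinstein domain $W$. Then $(\Sigma,\xi)$ is contactomorphic to $(S^{2n-1},\xi_{\st})$, and $W$ is Stein homotopy equivalent to the standard ball $B^{2n}$.
\end{TheoremA}

The proof in \cite{KO} starts from the theorem that $\SH_*(W)=0$ for flexible $W$. A degree count then shows that $W$ is a homology ball, and one concludes with the $h$-cobordism theorem and the uniqueness theorem for flexible structures of Cieliebak--Eliashberg \cite{CE}. The later work \cite{Sh} on fillings of dynamically convex manifolds also takes the vanishing of symplectic homology as its starting point.

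The vanishing theorem is a deep result, with two standard proofs. One uses the Legendrian surgery formula of Bourgeois--Ekholm--Eliashberg \cite{BEE}. The other, due to Murphy--Siegel \cite[Section 3]{MS}, embeds $W\times D^*S^1$ exactly into $W\times D^2$ by the Eliashberg--Murphy theory of Lagrangian caps \cite{EM}. It then applies the K\"unneth formula and the Viterbo transfer map, as a map of unital rings. This suggests the following question.

\begin{question*}
Can the uniqueness theorem, which is needed at the end of the proof in any case, also do the work of the vanishing theorem?
\end{question*}

We show that it can. Dynamical convexity bounds the degrees of $\SH_*(W)$ from below, so the following weak form of vanishing is enough. Unlike the full theorem, it has a short proof.

\begin{TheoremA}\label{thm: B}
Let $W$ be a flexible Weinstein domain of dimension at least $6$, and let $\tau$ be a trivialization of its canonical bundle. If $\SH_k(W,\tau)=0$ for all sufficiently negative $k$, then $\SH_*(W,\tau)=0$.
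\end{TheoremA}

The idea is that the annulus $A=D^*S^1$ has one grading for which its symplectic homology is bounded below, and another for which it is not. On $W\times A$ the two gradings are related by a loop of nondegenerate $2$-forms, because $\pi_1\SO(4)=\Z_2$. Flexibility turns this loop into a loop of Weinstein structures, so both gradings give the same symplectic homology. By the K\"unneth formula this forces $\SH_*(W,\tau)=0$.

The resulting proof of Theorem \ref{thm: A} uses no surgery formula, Lagrangian caps, transfer map, ring structure or equivariant theory. Of the ingredients of \cite{MS}, only the K\"unneth formula and the flexibility of products remain. This is where the simplification lies. The passage from $\SH_*(W)=0$ to Theorem \ref{thm: A} is already short in \cite{KO}, and we keep it. We write it out so as to cover degenerate contact forms and to use no lemma of that paper. The quantitative results in the second half of \cite{KO} are not discussed here.

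\begin{remark*}
The idea of multiplying by $D^*S^1$ and applying the K\"unneth formula is taken from \cite{MS}. The degree count in Section \ref{sec: DC} is the non-equivariant argument indicated in \cite{KO}, where it is related to \cite[Section 3.3.1]{Laz}. That a degree-shifting symmetry can force symplectic homology to vanish is familiar from Ritter's work on circle actions \cite{Rit}. The contribution of this note is to obtain such a symmetry from the uniqueness theorem. We are not aware of an earlier appearance of this argument.
\end{remark*}

\subsection*{Organization of the paper}
Section \ref{sec: SH} lists the standard properties of symplectic homology that we need. Section \ref{sec: DC} determines the low-degree part of symplectic homology under dynamical convexity. Theorem \ref{thm: B} is proved in Section \ref{sec: flex}, and Theorem \ref{thm: A} in Section \ref{sec: ThmA}.

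\section{Symplectic homology}\label{sec: SH}

\subsection{Gradings}
Let $\eta$ be a nondegenerate $2$-form on a manifold of dimension $2n$. A \emph{grading} of $\eta$ is a homotopy class of trivializations of the canonical bundle $\Lambda^{n,0}T^*$ of an $\eta$-compatible almost complex structure. The choice of the latter is immaterial, as such structures form a contractible space. A grading exists exactly when $c_1=0$. Gradings $\tau$ and $\sigma$ on two manifolds give a grading $\tau\wedge\sigma$ on their product.

Along a path $\eta_t$ of nondegenerate forms, a grading of $\eta_0$ extends uniquely to a continuous family of gradings. We call the resulting grading of $\eta_1$ its \emph{transport}. It depends only on the homotopy class of the path with fixed endpoints.

Fix a field $\F$ of coefficients. For a Liouville domain $(W^{2n},\lambda)$ and a grading $\tau$ of $d\lambda$, the \emph{symplectic homology} $\SH_*(W,\tau)$ is the direct limit of the Floer homologies of Hamiltonians on the completion $\widehat W=W\cup([1,\infty)\times\p W)$ that are linear at infinity; see \cite{Sei,Vit}. We use all $1$-periodic orbits, contractible or not. The degree of an orbit is its Conley--Zehnder index with respect to $\tau$, normalized so that a nondegenerate minimum of a $C^2$-small Hamiltonian has degree $n$. Replacing $\tau$ by $u\tau$, for a map $u\colon W\to S^1$, leaves the differential unchanged and shifts the degree of an orbit $x$ by $\pm2\deg(u\circ x)$. The sign is a matter of convention and plays no role below.

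\subsection{Standard properties}
We use the following four facts.

\begin{enumerate}
\item[(S1)] (Invariance \cite[Sections 2 and 3]{Sei}) If $(W,\lambda_t)$ is a path of Liouville domains and $\tau_1$ is the transport of $\tau_0$ along $d\lambda_t$, then
$$\SH_*((W,\lambda_0),\tau_0)\cong\SH_*((W,\lambda_1),\tau_1).$$

\item[(S2)] (Tautological exact sequence \cite{Vit,CO}) Take Hamiltonians that are $C^2$-small and Morse on $W$, and convex increasing functions of the radial coordinate outside $W$, up to a small perturbation. Their critical points in $W$ span a subcomplex. Let $\SH^+_*(W,\tau)$ be the direct limit of the homologies of the quotients. There is an exact sequence
$$\SH^+_{k+1}(W,\tau)\longrightarrow\Ho^{n-k}(W;\F)\longrightarrow\SH_k(W,\tau)\longrightarrow\SH^+_k(W,\tau).$$

\item[(S3)] (K\"unneth formula \cite[Theorem A]{Oa}) For graded Liouville domains $(W,\tau)$ and $(V,\sigma)$, with the corners of $W\times V$ rounded,
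$$\SH_k(W\times V,\tau\wedge\sigma)\cong\bigoplus_{i+j=k}\SH_i(W,\tau)\otimes\SH_j(V,\sigma).$$

\item[(S4)] (The annulus; see e.g.\ \cite{Ab}) Let $A=(\R/2\pi\Z)\times[-1,1]$, with Liouville form $p\,d\theta$ and grading $\sigma=dp+i\,d\theta$. Then $\SH_*(A,\sigma)\cong\bigoplus_{m\in\Z}\Ho_*(S^1;\F)$, where the $m$-th summand comes from the circle of orbits with winding number $m$.
\end{enumerate}

Passing from $\sigma$ to $\sigma':=e^{2i\theta}\sigma$ shifts the $m$-th summand in (S4) by $\pm4m$. Hence
\begin{equation}\label{eq: annulus}
\SH_j(A,\sigma)=0\ \text{ for } j<0,\qquad \SH_{4m}(A,\sigma')\neq0\ \text{ for all } m\in\Z.
\end{equation}

\begin{remark}
The paper \cite{Oa} is written for contractible orbits. Capping disks are needed there only to define the action and the index. On a graded Liouville domain these are defined for every orbit, by $\lambda$ and $\tau$. The proof, which compares split Hamiltonians with admissible ones by action estimates, then applies without change to all orbits.
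\end{remark}

\section{Dynamically convex contact manifolds}\label{sec: DC}

The \emph{lower Conley--Zehnder index} $\CZ_-(\Phi)$ of a path of symplectic matrices starting at the identity is the lower limit of $\CZ(\Psi)$ as nondegenerate paths $\Psi$ tend to $\Phi$. It is additive under direct sums; see \cite[Section 4]{GG}. For a contractible closed Reeb orbit $\gamma$, one defines $\CZ_-(\gamma)$ from the linearized Reeb flow on $\xi$, trivialized over a capping disk. We use the same notion of dynamical convexity as \cite{KO}.

\begin{definition}\label{def: DC}
A closed contact manifold $(\Sigma^{2n-1},\xi)$ with $c_1(\xi)=0$ is \emph{dynamically convex} if it has a contact form $\alpha$, possibly degenerate, all of whose contractible closed Reeb orbits $\gamma$ satisfy $\CZ_-(\gamma)\geq n+1$.
\end{definition}

\begin{proposition}\label{prop: low}
Let $(W,\tau)$ be a graded Liouville filling of a simply-connected dynamically convex contact manifold $(\Sigma^{2n-1},\xi)$. Then
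$$\SH_k(W,\tau)\cong\Ho^{n-k}(W;\F)\qquad\text{for all } k<n.$$
\end{proposition}

\begin{proof}
By (S1) we may move the boundary along the Liouville flow, and so assume that $\lambda|_\Sigma$ is the form $\alpha$ of Definition \ref{def: DC}. By (S2) it suffices to show that $\SH^+_k(W,\tau)=0$ for $k\leq n$.

Let $a>0$ not be a period of the Reeb field $R$. Take a Hamiltonian $H$ as in (S2) that equals $h(r)$ for $r\geq1$. Here $h'(1)>0$ is less than all periods, $h''>0$ wherever $h'<a$, and $h'=a$ for large $r$. A $1$-periodic orbit $x$ of $H$ outside $W$ lies on a level $r$ with $h''(r)>0$ and traverses a closed Reeb orbit $\gamma$. The orbit $\gamma$ bounds a disk in $\Sigma$, and $\tau$ is defined over that disk, so $\tau$ and the disk give the same indices.

With respect to the splitting $\xi\oplus\langle\p_r,R\rangle$, the linearized flow along $x$ is the direct sum of the linearized Reeb flow along $\gamma$ and the shear
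$$\p_r\mapsto\p_r+t\,h''(r)R,\qquad R\mapsto R.$$
The shear is generated by a positive semidefinite quadratic form of rank one on the plane. Nondegenerate paths close to it therefore have index $0$ or $1$, and its lower index is $0$. Hence $\CZ_-(x)=\CZ_-(\gamma)\geq n+1$.

Now make all orbits nondegenerate by a small time-dependent perturbation of $H$, supported in a compact subset of $\{r>1\}$. As the perturbation tends to zero, any sequence of perturbed orbits outside $W$ has a subsequence that converges, together with its linearized flows, to an orbit $x$ as above. So for a small enough perturbation, every orbit outside $W$ has degree at least $n+1$. The quotient complex in (S2) is then zero in degrees $\leq n$. Letting $a\to\infty$ finishes the proof.
\end{proof}

\section{Gradings of flexible Weinstein domains}\label{sec: flex}

\subsection{Two facts on flexibility}
A Weinstein domain of dimension at least $6$ is \emph{flexible} if, possibly after a Weinstein homotopy, it is built from subcritical handles and critical handles attached along loose Legendrian links. The only $h$-principle we quote is the uniqueness theorem.

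\begin{theorem}[{Cieliebak--Eliashberg \cite[Theorems 14.3 and 14.5]{CE}}]\label{thm: CE}
Consider two flexible Weinstein domain structures on one manifold of dimension at least $6$, and a path $\eta_t$ of nondegenerate $2$-forms joining their symplectic forms. Then the two structures are joined by a Weinstein homotopy whose path of symplectic forms is homotopic to $\eta_t$, through nondegenerate $2$-forms and with fixed endpoints.
\end{theorem}

The definition of flexibility in \cite{CE} does not allow a preliminary homotopy. The version above follows by concatenating with such homotopies at both ends.

The second fact comes from a local observation: the product of a loose chart with a Lagrangian again contains a loose chart.

\begin{lemma}[{\cite[Section 3]{MS}; see also \cite{El}}]\label{lem: product}
The product of a flexible Weinstein domain with any Weinstein domain is flexible.
\end{lemma}

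\subsection{Proof of Theorem \ref{thm: B}}
Let $X$ be $W\times A$ with rounded corners, and let $\omega$ be its symplectic form. Adding a small exact form to $p\,d\theta$ makes $A$ a Weinstein domain, so $X$ is flexible by Lemma \ref{lem: product}. We claim that
\begin{equation}\label{eq: regrade}
\SH_*(X,\tau\wedge\sigma)\cong\SH_*(X,\tau\wedge\sigma').
\end{equation}

Choose a compatible almost complex structure $J$ on $X$ of product form. Every component of $W$ has boundary, so $W$ carries a nowhere vanishing vector field. The complex line it spans, together with $TA$, is a trivial summand in an orthogonal complex splitting $TX=\underline{\C}^2\oplus E$.

The loop $\theta\mapsto\operatorname{diag}(e^{i\theta},e^{i\theta})$ represents twice the generator of $\pi_1\SO(4)=\Z_2$. Hence there is a smooth homotopy $G_t\colon S^1\to\SO(4)$ with $G_0(\theta)=\id$ and $G_1(\theta)=e^{i\theta}\id$. Define real automorphisms of $TX$, and nondegenerate $2$-forms, by
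$$g_t:=G_t(\theta)\oplus\id_E,\qquad \eta_t:=\omega(g_t\,\cdot\,,g_t\,\cdot\,).$$
Since $g_0$ and $g_1$ are unitary, $\eta_t$ is a loop based at $\omega$. The almost complex structure $g_t^{-1}Jg_t$ is compatible with $\eta_t$, and $g_t^*(\tau\wedge\sigma)$ trivializes its canonical bundle. The transport of $\tau\wedge\sigma$ around the loop is therefore
$$g_1^*(\tau\wedge\sigma)=(\det\nolimits_\C g_1)\,\tau\wedge\sigma=e^{2i\theta}\,\tau\wedge\sigma=\tau\wedge\sigma'.$$
Apply Theorem \ref{thm: CE} with both ends equal to the given structure on $X$. It yields a loop of Weinstein structures whose loop of symplectic forms is homotopic to $\eta_t$, and so has the same transport. Now (S1) gives \eqref{eq: regrade}.

By hypothesis $\SH_*(W,\tau)$ is bounded below in degree. By (S3) and \eqref{eq: annulus}, so is the left side of \eqref{eq: regrade}. If $\SH_k(W,\tau)\neq0$ for some $k$, then by the same two facts the right side is nonzero in degree $k+4m$ for every $m\in\Z$. This is a contradiction. \qed

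\begin{example}
For $W=B^{2n}$ the symmetry behind \eqref{eq: regrade} is explicit. The map
$$(z_1,z_2,\dots,z_n,\theta,p)\longmapsto(e^{2i\theta}z_1,z_2,\dots,z_n,\theta,p-|z_1|^2)$$
of $\C^n\times T^*S^1$ preserves $\lambda_{\st}+p\,d\theta$ and multiplies the grading by $e^{2i\theta}$. Theorem \ref{thm: CE} supplies a substitute for this map when $W$ has no coordinate to rotate.
\end{example}

\section{The contactomorphism type of the boundary}\label{sec: ThmA}

\begin{proof}[Proof of Theorem \ref{thm: A}]
Turned upside down, the Weinstein handle decomposition builds $W$ from $\Sigma$ with handles of index at least $n\geq3$. Thus $W$ is simply-connected, and $\Ho^2(W;\Z)\to\Ho^2(\Sigma;\Z)$ is injective. Since $c_1(TW)$ restricts to $c_1(\xi)=0$, the domain $W$ has a grading $\tau$.

Let $\F$ be any field. By Proposition \ref{prop: low}, $\SH_k(W,\tau)=0$ for $k<-n$. Theorem \ref{thm: B} then gives $\SH_*(W,\tau)=0$. Using Proposition \ref{prop: low} again, we obtain $\Ho^j(W;\F)=0$ for all $j>0$. The field was arbitrary, so $W$ has the integral homology of a point. Both $W$ and $\p W$ are simply-connected and $\dim W\geq6$, so $W$ is diffeomorphic to $B^{2n}$ by the $h$-cobordism theorem \cite[Section 9, Proposition A]{Mi}.

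Identify $W$ with $B^{2n}$ by an orientation-preserving diffeomorphism. The ball is contractible and $\operatorname{GL}^+(2n,\R)/\operatorname{Sp}(2n,\R)$ is connected. Hence $d\lambda$ and $d\lambda_{\st}$ are joined by a path of nondegenerate $2$-forms. The standard ball is subcritical, hence flexible, and Theorem \ref{thm: CE} gives a Weinstein homotopy from $W$ to it. On the boundary this is a path of contact structures, so $(\Sigma,\xi)\cong(S^{2n-1},\xi_{\st})$ by Gray stability.

Finally, every Weinstein domain comes from a Stein domain up to Weinstein homotopy, and two Stein structures with homotopic Weinstein structures are Stein homotopic \cite[Theorem 1.1 and Chapter 15]{CE}. Therefore $W$ is Stein homotopy equivalent to $B^{2n}$.
\end{proof}

\end{document}
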